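\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\iwa}{\mathfrak{i}}
\newcommand{\pow}{\mathfrak{o}}
\newcommand{\om}{\omega}
\newcommand{\orb}{\mathscr{O}}
\newcommand{\ftype}{\mathscr{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\GL}{\mathrm{GL}}
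\newcommand{\dzz}{\tfrac{dz}{z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title[The Deligne--Simpson problem for Coxeter connections]{A short solution of the Deligne--Simpson problem for Coxeter connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Coxeter connection is a connection on $\Gm$ with a maximally ramified
singularity at $0$ and at worst a regular singularity at infinity. Kulkarni,
Livesay, Matherne, Nguyen, and Sage determined which adjoint orbits occur as
residues of such connections with a given formal type. Their argument rests on
a matrix completion theorem of Krupnik, and a later approach of Jakob and Yun
goes through Higgs bundles and affine Springer fibers. We give a short,
self-contained proof for all formal types and all orbits. The residues that
occur in a compatible framing form an affine space of band matrices, and a
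basis exchange shows which orbits meet this space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Deligne--Simpson problem}
Local data for a meromorphic connection on $\pp$ can be written down at will,
but they need not come from a global connection. The Deligne--Simpson problem
asks which of them come from an irreducible one. For Fuchsian connections on a
trivial bundle, the data are adjoint orbits in $\fgl_n(\C)$, and one seeks
representatives with sum zero and with no common invariant subspace other than
$0$ and $\C^n$~\cite{Kos04}. Crawley-Boevey settled this case by means of
quivers~\cite{CB03}, and Hiroe extended the solution to unramified irregular
singularities~\cite{Hir17}. A version with ramified singularities was posed by
Kulkarni, Livesay, Matherne, Nguyen, and Sage~\cite{KLMNS}, on the basis of the
moduli spaces of Bremer and Sage~\cite{BS13}. They solved it for Coxeter
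connections, and our purpose is to give a simpler proof of that solution.

\subsection{Coxeter connections}
Let $r$ and $n$ be coprime positive integers, and put
\[
\om=e_{12}+e_{23}+\dots+e_{n-1,n}+ze_{n1},
\]
so that $\om^n$ is the scalar $z$. (For $n=1$, take $\om=z$.) A \emph{maximally
ramified formal type} of slope $r/n$ is a $1$-form $\ftype=p(\om^{-1})\dzz$,
where $p\in\C[x]$ has degree $r$. Given an adjoint orbit
$\orb\subset\fgl_n(\C)$, let $\M(\ftype,\orb)$ be the moduli space of
connections on the trivial rank $n$ bundle over $\pp$ that are framable at $0$
with respect to $\ftype$, have no poles on $\Gm$, and have at most a simple pole
at $\infty$, with residue in $\orb$. Framability is recalled in
Definition~\ref{def:framable}. These connections are already irreducible over
the formal punctured disk at $0$~\cite[\S1.4]{KLMNS}, so the only question is
whether they exist.

For a monic polynomial $q$ of degree $n$, let $\pi_q$ be the set of orbits with
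characteristic polynomial $q$, ordered by inclusion of closures, and set
\[
\DS(\ftype,q)=\{\orb\in\pi_q\mid \M(\ftype,\orb)\neq\varnothing\}.
\]
Let $\orb^r_q\in\pi_q$ be the orbit in which each generalized eigenspace is
divided as evenly as possible into $r$ Jordan blocks, blocks of size zero being
allowed. Write $\langle\orb^r_q\rangle$ for the set of $\orb\in\pi_q$ with
$\orb\succeq\orb^r_q$.

\begin{mainthm}
Let $\ftype$ be a maximally ramified formal type of slope $r/n$, and let
$q=\prod_{i=1}^s(x-a_i)^{m_i}$ have degree $n$, with the $a_i$ distinct. If
$\Res(\Tr(\ftype))=-\sum_i m_ia_i$, then
$\DS(\ftype,q)=\langle\orb^r_q\rangle$. Otherwise, $\DS(\ftype,q)$ is empty.
\end{mainthm}

Thus $\orb$ occurs exactly when it has trace $-np(0)$ and none of its
eigenvalues has more than $r$ Jordan blocks. This is \cite[Theorem 5.4]{KLMNS},
where the $a_i$ are assumed distinct modulo $\Z$. That assumption plays no role
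in the proof below.

\subsection{Earlier proofs}
The proof in \cite{KLMNS} begins with the minimal orbit $\orb^r_q$. The authors
compute the Jordan form of a particular representative, and they realize it as
a residue by using a normal form for coadjoint orbits of the Iwahori subgroup.
All larger orbits are then supplied by a theorem of
Krupnik~\cite[Theorem~1]{Kru97}, which extends work of Krupnik and
Leibman~\cite{KL95}: a matrix can be moved into any larger orbit by adding a
strictly upper triangular matrix. For nilpotent orbits and monomial formal
types, Livesay, Sage, and Nguyen replaced this theorem by an explicit algorithm
on graphs~\cite{LSN23}.

Jakob and Yun recovered the criterion within a theory of isoclinic
$G$-connections that uses moduli of Higgs bundles, affine Springer fibers, and
rational Cherednik algebras~\cite{JY23}. Kamgarpour and Whitbread completed the
case of unipotent monodromy for exceptional groups by counting points on braid
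varieties~\cite{KW26}. Both papers go far beyond the theorem considered here.

\subsection{Band matrices and Krylov bases}
We treat all orbits at once, with no completion theorem and no special role for
the minimal orbit. Let $c$ be the leading coefficient of $p$, and let
\[
H^r_c=\{R\in\fgl_n(\C)\mid R_{ij}=c\text{ for }i-j=r,\ R_{ij}=0\text{ for }i-j>r\}.
\]
When $r\ge n$, this is all of $\fgl_n(\C)$. The proof has two steps.
\begin{enumerate}
\item \emph{Every} matrix in $H^r_c$ of trace $np(0)$ is the residue at $0$ of a
connection of the required kind (Proposition~\ref{prop:residues}). One adjusts
the residue one subdiagonal at a time.
\item A matrix $Y$ with at most $r$ Jordan blocks per eigenvalue admits a basis
with $Yv_i=v_{i+r}$ for $i\le n-r$ (Proposition~\ref{prop:krylov}). One
lengthens a partial basis of this kind by a single elementary operation.
\end{enumerate}
Beyond the Jordan form, the only outside result we use is the classical
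description of orbit closures. It serves only to translate the bound on Jordan
blocks into the notation $\langle\orb^r_q\rangle$.

Several ingredients have antecedents. The rank estimate that gives necessity is
from \cite[\S2]{KLMNS}, and the commutator calculation in Lemma~\ref{lem:comm}
is \cite[Lemma~5.7]{KLMNS}; we prove both again. Step (1) uses the same
successive approximation as \cite[Proposition~5.8 and Corollary~5.9]{KLMNS},
but aims it at an arbitrary band matrix instead of a normal form. The statement
in step (2) is known in control theory, as the case of Rosenbrock's pole
assignment theorem~\cite{Ros70} in which the controllability indices are as
equal as possible. Our exchange is in the spirit of the degree-balancing
operations in proofs of that theorem; see \cite{Kuc81,BLB97} for a polynomial
and a geometric treatment. What we contribute is the reduction of the theorem to
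this case, together with a direct proof of it.

\subsection{Organization of the paper}
Section~\ref{s:orbits} determines the orbits that meet $H^r_c$.
Section~\ref{s:filtration} collects the properties of the Iwahori filtration
that we need. In \S\ref{s:DS}, we recall framability, prove the theorem, and
work out an example.

\section{Adjoint orbits of band matrices}\label{s:orbits}

In this section, $r$ is any positive integer. Let $\mathcal{F}^r$ be the set of
adjoint orbits in $\fgl_n(\C)$ with at most $r$ Jordan blocks for every
eigenvalue. We first relate $\mathcal{F}^r$ to the closure order.

An orbit in $\pi_q$ is given by one partition of each multiplicity $m_i$,
recording the sizes of the Jordan blocks. A partition $\lambda$
\emph{dominates} a partition $\mu$ of the same integer if
$\lambda_1+\dots+\lambda_j\ge\mu_1+\dots+\mu_j$ for all $j$, where partitions
are padded with zeros. It is classical that $\orb\succeq\orb'$ in $\pi_q$ if and
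only if each partition of $\orb$ dominates the corresponding partition of
$\orb'$. (See \cite[\S6.2]{CM93} for a single eigenvalue, to which the general
case reduces.) If $m_i=kr+r'$ with $0\le r'<r$, then the $i$th partition of
$\orb^r_q$ consists of $r'$ parts $k+1$ and $r-r'$ parts $k$.

\begin{lem}\label{lem:filter}
We have $\langle\orb^r_q\rangle=\pi_q\cap\mathcal{F}^r$.
\end{lem}

\begin{proof}
For $j\le r$, the first $j$ parts of the partition just described sum to
$jk+\min(j,r')$. Taking $j=r$ shows that a partition dominating it has at most
$r$ nonzero parts. Conversely, let $\lambda$ be a partition of $m_i$ with at
most $r$ nonzero parts, and let $j\le r$. If $\lambda_j>k$, then
$\lambda_1+\dots+\lambda_j\ge jk+j$. If $\lambda_j\le k$, then
$\lambda_1+\dots+\lambda_j\ge m_i-(r-j)k=jk+r'$.
\end{proof}

The next statement is a form of \cite[Theorem 2.3]{KLMNS}, where it is deduced
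from Krupnik's theorem.

\begin{thm}\label{thm:band}
Let $c\in\C^*$. An adjoint orbit meets $H^r_c$ if and only if it belongs to
$\mathcal{F}^r$.
\end{thm}

We obtain it from the following extension of the construction of a companion
matrix.

\begin{prop}\label{prop:krylov}
If the orbit of $Y\in\fgl_n(\C)$ belongs to $\mathcal{F}^r$, then $\C^n$ has a
basis $v_1,\dots,v_n$ such that $Yv_i=v_{i+r}$ for $1\le i\le n-r$.
\end{prop}

\begin{proof}
Call $(v_i)_{i\ge1}$ a \emph{Krylov sequence} if it spans $\C^n$ and
$v_{i+r}=Yv_i$ for all $i$. Such sequences exist. Indeed, for $j\le r$, let
$v_j$ be the sum, over the eigenvalues, of a cyclic vector of the $j$th Jordan
block, omitting blocks that do not exist. The projections onto the generalized
eigenspaces are polynomials in $Y$, so $v_1,\dots,v_r$ generate $\C^n$ as a
$\C[Y]$-module.

Choose a Krylov sequence whose longest linearly independent initial segment
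$v_1,\dots,v_\ell$ is as long as possible, and let $W$ be the span of this
segment. Suppose that $\ell<n$. Then $v_{\ell+1}\in W$, and the first term
outside $W$ is $v_{\ell+1+d}$ for some $d>0$. We have $d<r$. Otherwise, $W$
would contain $v_1,\dots,v_{\ell+r}$, so it would be $Y$-stable and would
contain the whole sequence. Set
\[
v_i'=\begin{cases}
v_i+v_{i+d}&\text{if } i\equiv \ell+1\pmod r,\\
v_i&\text{otherwise.}
\end{cases}
\]
Clearly $v'_{i+r}=Yv'_i$. Since $0<d<r$, we have $v_i=v'_i-v'_{i+d}$ whenever
$i\equiv\ell+1$, so $(v'_i)$ is again a Krylov sequence. If $i\equiv\ell+1$ and
$i\le\ell$, then $i+d\le(\ell+1-r)+d\le\ell$. Hence $v'_1,\dots,v'_\ell$ is
again a basis of $W$. But $v'_{\ell+1}=v_{\ell+1}+v_{\ell+1+d}$ is not in $W$,
which contradicts maximality. Therefore $\ell=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
We may assume that $r<n$. If $R\in H^r_c$ and $a\in\C$, then the lower left
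$(n-r)\times(n-r)$ submatrix of $R-a$ is triangular with diagonal entries $c$.
Thus $\dim\ker(R-a)\le r$, and the orbit of $R$ is in $\mathcal{F}^r$.
Conversely, if the orbit of $Y$ is in $\mathcal{F}^r$, apply
Proposition~\ref{prop:krylov} to $Y/c$. In the resulting basis, the $j$th column
of $Y$ is $ce_{j+r}$ for $j\le n-r$, so the matrix of $Y$ lies in $H^r_c$.
\end{proof}

\section{The Iwahori filtration}\label{s:filtration}

Let $F=\C(\!(z)\!)$ and $\pow=\C[\![z]\!]$, and let $\ft\subset\fgl_n(\C)$ be the
diagonal matrices. Give the monomial $z^me_{ij}$ the \emph{degree} $mn+j-i$.
Degrees add under nonzero products, and $\om$ is homogeneous of degree $1$.
Each row contains exactly one monomial of each degree, so the homogeneous
elements of degree $k$ are the matrices $D\om^k$ with $D\in\ft$.

The standard Iwahori filtration is given by the spaces $\iwa^k\subset\fgl_n(F)$
of series all of whose terms have degree at least $k$. It satisfies
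$\iwa^k\iwa^l\subset\iwa^{k+l}$, and $I^1=1+\iwa^1$ is a group. The identity
\begin{equation}\label{eq:ad}
\Ad(g)X-X=[g-1,X]\,g^{-1}
\end{equation}
shows that $I^1$ preserves $\iwa^k$ and acts trivially on $\iwa^k/\iwa^{k+1}$.

For $X\in\fgl_n(F)$, let $X_0\in\fgl_n(\C)$ be the coefficient of $z^0$. The
following facts can be read off from the formula for the degree.
\begin{enumerate}
\item[(a)] We have $z\fgl_n(\pow)\subset\iwa^1$, and $X\in\iwa^k$ implies
$X_0\in\iwa^k$.
\item[(b)] If $X\in c\om^{-r}+\iwa^{1-r}$, then $X_0\in H^r_c$. Any two elements
of $H^r_c$ differ by an element of $\iwa^{1-r}$.
\item[(c)] If $k<0$, then $(e_{11}\om^k)_0=0$, because the constant monomials
$e_{1j}$ have nonnegative degree.
\item[(d)] The number $\Tr(X_0)$ is the trace of the degree $0$ component of
$X$, so it vanishes on $\iwa^1$. It is also the constant term of $\Tr(X)$, so it
is invariant under conjugation.
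\end{enumerate}

Coprimality enters the proof only through the next lemma.

\begin{lem}\label{lem:comm}
Suppose that $\gcd(r,n)=1$. For $k\in\Z$ and traceless $D\in\ft$, there exists
$E\in\ft$ with $[E\om^{k+r},\om^{-r}]=D\om^k$.
\end{lem}

\begin{proof}
The commutator equals $(E-\om^{-r}E\om^r)\om^k$. Conjugation by $\om^r$ permutes
the diagonal entries by an $n$-cycle. The endomorphism
$E\mapsto E-\om^{-r}E\om^r$ of $\ft$ therefore has traceless values and a
one-dimensional kernel, so every traceless $D$ is in its image.
\end{proof}

\section{The Deligne--Simpson problem for Coxeter connections}\label{s:DS}

\subsection{Framable connections}
Fix coprime positive integers $r$ and $n$ and a formal type $\ftype=A\dzz$,
where $A=p(\om^{-1})$ and $p$ has degree $r$ and leading coefficient $c$. By
(d), we have $\Res(\Tr(\ftype))=\Tr(A_0)=np(0)$.

\begin{definition}[{\cite[Definitions 1.1 and 5.1]{KLMNS}}]\label{def:framable}
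A connection on a trivializable bundle over $\pp$ is \emph{framable at $0$ with
respect to $\ftype$} if, in some global trivialization, it has the form
$d+X\dzz$ with $X-A\in\iwa^{1-r}$ and with $\Ad(g)X-A\in\iwa^1$ for some
$g\in I^1$.
\end{definition}

The last condition says that $\Ad(g)X$ and $A$ agree in degrees at most $0$, or
equivalently that $\Ad(g)X\dzz$ and $\ftype$ define the same functional on
$\iwa^0$. Put
\[
\Omega_A=\Ad(I^1)A+\iwa^1.
\]
This set is stable under conjugation by $I^1$ and under translation by
$\iwa^1$. By \eqref{eq:ad},
\begin{equation}\label{eq:leading}
\Omega_A\subset A+\iwa^{1-r}=c\om^{-r}+\iwa^{1-r}.
\end{equation}
The conditions on $X$ in Definition~\ref{def:framable} thus amount to
$X\in\Omega_A$.

The connection $d+X\dzz$ has no poles on $\Gm$ and at most a simple pole at
$\infty$ exactly when $X\in\fgl_n(\C[z^{-1}])$. Its residue at $\infty$ is then
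$-X_0$. By (a), deleting the positive powers of $z$ from an element of
$\Omega_A$ gives another element of $\Omega_A$ with the same constant term.
Consequently,
\begin{equation}\label{eq:criterion}
\M(\ftype,\orb)\ne\varnothing
\quad\Longleftrightarrow\quad
-X_0\in\orb\ \text{ for some }X\in\Omega_A.
\end{equation}

\begin{rmk}
The description of $\M(\ftype,\orb)$ in \cite[Proposition 5.3]{KLMNS} uses the
full Iwahori subgroup in place of $I^1$. This leads to the same criterion. That
subgroup is the product of the constant diagonal torus and $I^1$, and the torus
only changes the global trivialization.
\end{rmk}

\begin{thm}\label{thm:main}
Let $\ftype$ be a maximally ramified formal type of slope $r/n$, and let
$q=\prod_{i=1}^s(x-a_i)^{m_i}$ have degree $n$, with the $a_i$ distinct. If
$\Res(\Tr(\ftype))=-\sum_i m_ia_i$, then
$\DS(\ftype,q)=\langle\orb^r_q\rangle$. Otherwise, $\DS(\ftype,q)$ is empty.
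\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}
In view of \eqref{eq:criterion}, we need to know the constant terms of the
elements of $\Omega_A$.

\begin{prop}\label{prop:residues}
We have $\{X_0\mid X\in\Omega_A\}=\{R\in H^r_c\mid\Tr(R)=\Tr(A_0)\}$.
\end{prop}

\begin{proof}
The left side is contained in the right by \eqref{eq:leading}, (b), and (d).
Conversely, let $R$ belong to the right side. We show by induction on
$k=1-r,\dots,1$ that $R-X_0\in\iwa^k$ for some $X\in\Omega_A$. For $k=1-r$, we
may take $X=A$ by (b).

Suppose that $X$ has been found for some $k\le0$, and let $D\om^k$ be the degree
$k$ component of $R-X_0$. If $k=0$, then $\Tr(D)=\Tr(R-X_0)=0$. If $k<0$,
replace $D$ by $D-\Tr(D)e_{11}$; by (c), this does not change $(D\om^k)_0$. In
either case, $D$ is now traceless and
\[
R-X_0-(D\om^k)_0\in\iwa^{k+1}.
\]
Lemma~\ref{lem:comm} gives $E\in\ft$ with $[E\om^{k+r},c\om^{-r}]=D\om^k$. Since
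$k+r\ge1$, the element $g=1+E\om^{k+r}$ lies in $I^1$. By \eqref{eq:ad} and
\eqref{eq:leading},
\[
\Ad(g)X\in X+D\om^k+\iwa^{k+1}.
\]
Taking constant terms gives $R-(\Ad(g)X)_0\in\iwa^{k+1}$, which completes the
induction.

Once $k=1$, the element $X+(R-X_0)$ lies in $\Omega_A$ and has constant term
$R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\orb\in\pi_q$. By \eqref{eq:criterion} and
Proposition~\ref{prop:residues}, the space $\M(\ftype,\orb)$ is nonempty if and
only if $-\orb$ has trace $\Tr(A_0)$ and meets $H^r_c$. The first condition is
$\Res(\Tr(\ftype))=-\sum_im_ia_i$. The second says that $\orb$ meets
$H^r_{-c}$. By Theorem~\ref{thm:band}, this means that $\orb\in\mathcal{F}^r$,
and by Lemma~\ref{lem:filter}, that $\orb\in\langle\orb^r_q\rangle$.
\end{proof}

\begin{rmk}
The proof constructs a connection using at most $n$ exchanges and $r$
conjugations. These steps involve only field operations, and the generators
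needed to start Proposition~\ref{prop:krylov} can be taken from the rational
canonical form. Hence, if $p$ and some element of $\orb$ are defined over a
subfield $K\subset\C$ and $\M(\ftype,\orb)$ is nonempty, then it contains a
connection defined over $K$.
\end{rmk}

\begin{example}
Take $n=5$, $r=2$, and $A=\om^{-2}+b\om^{-1}$. Let $Y$ be nilpotent with Jordan
blocks of sizes $4$ and $1$, generated by $u$ and $w$ respectively. The Krylov
sequence starting from $u,w$ has $\ell=3$. Two exchanges, each with $d=1$, turn
its first five terms into the basis
\[
u+w+Yu,\quad w+Yu,\quad Yu+Y^2u,\quad Y^2u,\quad Y^2u+Y^3u.
\]
Let $R$ be the matrix of $Y$ in this basis. In
Proposition~\ref{prop:residues}, the step $k=-1$ uses
$D=\diag(4b-1,-b,-b,-b,1-b)$, and the later steps do not affect the negative
powers of $z$. The result is the connection
\[
d+\begin{bmatrix}
0&0&0&z^{-1}&(5b-1)z^{-1}\\
0&0&0&0&z^{-1}\\
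1&0&0&0&0\\
0&1&0&-1&-1\\
0&0&1&1&1
\end{bmatrix}\frac{dz}{z}.
\]
It has formal type $A\dzz$ at $0$, and its residue $-R$ at $\infty$ is nilpotent
of type $(4,1)$.
\end{example}

\end{document}
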